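# Exact degree scaling in the Horizontal Visibility graphs of type-I intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Horizontal Visibility graphs of the logistic map at a distance $\epsilon$ below a tangent bifurcation of arbitrary period $T$. Núñez *et al.* predicted phenomenologically that their degree variance scales as $\epsilon^{-1/2}$. We show that the degree of a peak node equals the length of the laminar phase that it opens, up to an explicit error. From this we prove that, on a set of chaotic parameters of positive lower density at the bifurcation, every moment of order $q>1$ is asymptotic to $N^{q-1}/T$, where $N$ is the number of cycles needed to cross the whole channel. For period three the variance is $\pi/(21\cdot2^{1/4}\sqrt\epsilon)+O(\epsilon^{-1/3})$. The same amplitudes hold without restriction on the parameter if $\epsilon\to0$ before the number of crossings grows. For infinite series a restriction is unavoidable: we construct attractors whose laminar length scales as $\epsilon^{-1/2}$ while the second moment of the degree scales as $\epsilon^{-\gamma}$, for any prescribed $\gamma\ge0$.

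## I. Introduction

Just before a stable cycle is born in a tangent bifurcation, trajectories spend long laminar phases in a narrow channel, separated by chaotic bursts. This is the type-I intermittency of Pomeau and Manneville [1]. Its classical signature is a laminar length of order $\epsilon^{-1/2}$, where $\epsilon$ is the distance to the bifurcation [2]. In unimodal maps such laws are delicate, because periodic windows accumulate at $\epsilon=0$. Following work of Díaz, Rocha and Viana [3], Homburg and Young proved that bursts occupy a fraction of order $\epsilon^{1/2}$ of the time for a positive-density set of chaotic parameters [4]. They also showed that this law requires a restriction on the parameter [5].

The Horizontal Visibility (HV) algorithm turns a time series into a graph [6]. Exact results on its degrees exist for uncorrelated series [6], the period-doubling cascade [7], and low degrees in Markov processes and fully chaotic maps [8,9]. Type-I intermittency was treated by Núñez, Luque, Lacasa, Gómez and Robledo [10], and type II in [11]. Reference [10] divides the nodes into laminar, chaotic and peak nodes, and assumes that peak degrees have roughly the same first two moments as laminar lengths. Its main prediction, supported by simulations, is that the degree variance $\sigma_k^2$ scales as $\epsilon^{-1/2}$. To our knowledge this law has not been proved, and neither its amplitude nor its range of validity is known. The frequency of bursts does not settle these questions, since a slow drift within a burst, or across many laminar phases, also creates large degrees.

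Section II describes the channel and the statistics of reinjection. In section III we determine the degree of a peak node and derive the asymptotics of all moments. Section IV shows that every exponent occurs at exceptional parameters. The set of chaotic parameters is constructed in the appendix.

## II. Type-I intermittency

Let $F(x)=\mu x(1-x)$, and fix $\mu_c\in(3,4)$ at which $F$ has a cycle of period $T$ and multiplier $+1$. We write

$$\epsilon=\mu_c-\mu,\quad G=F^T,\quad c=\tfrac12,\quad c_t=F^t(c),\quad d(x)=|x-c|,\quad U_\delta=\{x:d(x)<\delta\}.$$

Lebesgue measure is denoted by $|\cdot|$. The constants $C,\kappa>0$ and $\lambda>1$ may change from line to line. They may depend on the window and on the order of the moment considered, but not on the small parameter $\epsilon$. The sign $\asymp$ means equality up to such factors.

### A. The channel and its gate

We recall some standard facts at $\epsilon=0$ [12]. The neutral cycle is the only non-repelling one, and it attracts $c$ and almost every point. Its immediate basin consists of $T$ intervals with disjoint closures, each with exactly one periodic endpoint. The interval containing $c$ is mapped onto $(p,c_1]$, where $p$ is the top of the cycle. Moreover $G'>0$ on $[p,c_1]$, and $G(y)<y$ on $(p,c_1]$. The bifurcation is nondegenerate [13], so for some $\alpha,\beta>0$,

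$$\varphi(y):=y-G(y)=\alpha(y-p)^2+\beta\epsilon+O\big(|y-p|^3+\epsilon|y-p|+\epsilon^2\big).\tag{1}$$

We need a threshold just below $p$ whose orbit is under control. At $\epsilon=0$, let $p'$ be the nearest fixed point of $G$ to the left of $p$. The $G$-iterates of any left neighborhood of $p$ cover $p'$, for otherwise $(p',p)$ would be an interval of the immediate basin with two periodic endpoints. If $p'$ is neutral, they cover a neighborhood of it and we repeat the argument. Thus there are points just below $p$ that land on a repelling fixed point of $G$.

Take such a point close enough to $p$, and let $a$ be the maximum of its orbit. Then $F^t(a)<a<p$ for all $t\ge1$. We continue $a$ smoothly in $\epsilon$ as a preperiodic point. The *gate* is $V=\{x:F(x)>a\}=U_v$, and we put $V^+=U_{\theta v}$ with $\theta>1$ fixed and close to $1$. For small $\epsilon>0$ we have three properties.

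**(P1)** The forward iterates of $\partial V$ stay at a definite distance from $V^+$. Hence an interval mapped into $V^+$ by some $F^n$, $n\ge1$, is either contained in $V$ or disjoint from it.

**(P2)** $F^j(V^+)\cap V^+=\emptyset$ for $0<j<T$. On $[G(a),c_1]$ we have $G'\asymp1$ and $\varphi(y)\asymp\epsilon+(y-p)^2$.

**(P3)** If an orbit has $x_0,\dots,x_{n-1}\notin V$, then $|(F^n)'(x_0)|\ge\kappa\lambda^n$. Such points $x_0$ have measure at most $C\lambda^{-n}$.

The last property follows from Mañé's theorem [12,14]. At $\epsilon=0$, the orbits avoiding a slightly smaller gate form a hyperbolic repeller, whose expansion and exponential escape persist under perturbation.

A time $t$ is an *entry* if $x_t\in V$ and $x_{t-T}\notin V$. Times before the start of an orbit count as outside $V$. Let

$$r(y)=\min\{j\ge0:G^j(y)\le a\},$$

which is nondecreasing on $(a,c_1]$. An entry at $x$ opens a *laminar phase* of $\ell(x)=r(F(x))$ cycles, that is, $T\ell(x)$ iterates. A *burst* of $b(x)\ge1$ iterates follows, and then the next entry. The longest possible laminar phase has $N=\ell(c)$ cycles.

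Fix $u>0$ with $u<d(c_T)$ for all small $\epsilon$. Since $G$ is increasing, every visit to $U_u$ is an entry, and it has $\ell\ge N-1$.

### B. Basic properties of laminar phases and bursts

The first formula below is the classical passage time [2].

**Lemma 1.** *For $y\in(a,c_1]$, $j\le r(y)$ and $s\ge1$,*

$$N=\frac{\pi}{\sqrt{\alpha\beta\epsilon}}+O\Big(\log\frac1\epsilon\Big),\qquad (G^j)'(y)\asymp\frac{\varphi(G^jy)}{\varphi(y)},\tag{2}$$

$$|\{x\in V:\min(\ell,N-\ell)\ge s\}|\le C/s,\qquad|\{x\in V:b>s\}|\le C\lambda^{-s}.\tag{3}$$

*Proof.* Each cycle contributes $\int_{G(y)}^y dz/\varphi(z)=1+O(|y-p|+\epsilon)$, and by (P2) the errors add up to $O(\log(1/\epsilon))$. Integrating with (1) gives $N$. Likewise, a laminar phase spends at most $C/h$ cycles at distance more than $h$ from $p$. Hence $\min(\ell,N-\ell)\ge s$ forces $|F(x)-p|\le C/s$. Since $c_1-p\ge\kappa$, the first bound in (3) follows.

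The mean value theorem gives $\varphi(Gy)/\varphi(y)=G'(y)e^{O(\varphi(y))}$, and the steps $\varphi(G^iy)$ add up to at most $1$. This proves the derivative estimate. Summing it over the preimages of an exit value, we find

$$|\{y\in(a,c_1]:G^{r(y)}(y)\in E\}|\le C|E|.\tag{4}$$

The second bound in (3) follows from (4), (P3) and $|F^{-1}E|\le C|E|^{1/2}$. ∎

For period three, $\mu_c=1+\sqrt8$. Above $\mu_c$ the two 3-cycles have the well-known multipliers

$$8+2\mu-\mu^2\pm(\mu^2-2\mu)\sqrt{\mu^2-2\mu-7}=1\pm14\cdot2^{1/4}\sqrt{|\epsilon|}+O(\epsilon).$$

Equation (1) gives $1\pm2\sqrt{\alpha\beta|\epsilon|}+O(\epsilon)$ for the same numbers. Therefore $\alpha\beta=49\sqrt2$.

We must also know where an orbit enters the gate, and how often it repeats similar entries. Let $A_\delta=U_\delta\setminus U_{\delta/2}$. For $x\in A_\delta$, let $Y_\delta(x)$ count the entries of its orbit in $A_\delta$, including time $0$, before the first visit to $U_{\delta/2}$.

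**Proposition 2.** *There is a parameter set $\Omega$ with*

$$\liminf_{\epsilon\to0^+}|\Omega\cap(0,\epsilon)|/\epsilon>0$$

*on which $F$ has an ergodic absolutely continuous invariant probability that describes almost every orbit. Let $\nu(E)$ be the frequency per iterate of entries in $E$. For $\epsilon\in\Omega$, $\delta\le v$ and Borel sets $E\subset U_\delta$,*

$$\nu(E)\le CN^{-1}\delta^{1/2}|E|^{1/3},\tag{5}$$

$$|\{x\in A_\delta:Y_\delta(x)>s\}|\le C\lambda^{-s}.\tag{6}$$

The proof is given in the appendix.

## III. Horizontal Visibility graphs of intermittent series

Nodes $s<t$ are linked when $x_j<\min(x_s,x_t)$ for all $s<j<t$. We write $k_t$ for the degree of node $t$, and $\langle\cdot\rangle$ for averages in the stationary two-sided series. For $\epsilon\in\Omega$, almost surely all values are distinct and each node has exactly one higher neighbor on each side. Hence $\langle k\rangle=4$.

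We adapt the classification of [10] as follows.

**i) Low nodes** have $x_t\le a$. They fill the gaps between the other nodes.

**ii) Top nodes** have $x_t>a$. A laminar phase contributes a decreasing run $y,G(y),\dots,G^{\ell-1}(y)$ of them. Consecutive top nodes are $T$ iterates apart within a phase, and $T+b$ apart across a burst.

**iii) Peak nodes** are the first top nodes of their phases.

Put $\ell_t=r(x_t)$ if $t$ is a peak, and $\ell_t=0$ otherwise. Let $g_t$ be the length of the longest closed interval between consecutive top nodes that contains $t$. Let $X_t$ be the number of peaks that are lower than $x_t$ and linked to $t$.

A peak looks back over earlier laminar phases, yet its degree is fixed by the phase that it opens.

**Lemma 3.** *Every node satisfies* $\;0\le k_t-\ell_t\le2g_t+X_t+3$.

*Proof.* A low node has at most $g_t$ neighbors, and a top node has at most $2g_t$ low neighbors. Links between top nodes are those of the HV graph of the subsequence of top values, so we work in that subsequence.

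A top node has two higher neighbors. Each lower neighbor on its right, except the first, exceeds its own predecessor and is therefore a peak. A top node that is not a peak has no lower neighbor on its left.

It remains to count the lower left neighbors of a peak of height $y$. Reading backwards from the peak, let $z_1<z_2<\dots$ be the successive record values, and let $m$ of them be below $y$. These $m$ nodes are the neighbors in question.

Since $z_1$ ends a phase, $r(z_1)=1$. The successor of $z_{i+1}$ in the subsequence is at most $z_i$, and it equals $G(z_{i+1})$ unless $r(z_{i+1})=1$. Hence

$$r(z_i)\le r(z_{i+1})\le r(z_i)+1.$$

If $z_i$ is not a peak, then $z_{i+1}$ is its predecessor and the right inequality is an equality. It follows that $r(y)\le r(z_{m+1})\le m+1$ and, if $m\ge1$, that $r(y)\ge r(z_m)\ge m-X'$. Here $X'$ counts the peaks among $z_1,\dots,z_m$. Thus $\ell_t-1\le m\le\ell_t+X'$, and adding the contributions proves the lemma. ∎

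### A. Variance and higher moments: graph analogues of the passage time

**Theorem 1.** *Let $\epsilon\to0$ in $\Omega$. For every real $q>1$,*

$$\langle k^q\rangle=\frac{N^{q-1}}{T}+O\big(N^{q-4/3}+1\big).\tag{7}$$

*In particular,*

$$\sigma_k^2=\frac{\pi}{T\sqrt{\alpha\beta}}\,\epsilon^{-1/2}+O(\epsilon^{-1/3}),\tag{8}$$

*and for period three the amplitude is $\pi/(21\cdot2^{1/4})\approx0.1258$. Moreover, $TN\operatorname{Prob}(k>zN)$ tends to $1$ for $0<z<1$, and to $0$ for $z>1$.*

*Proof.* We estimate each quantity in Lemma 3.

(i) *Gaps.* By (3) and (5), $\nu(V)\le C/N$ and $\int b^{q+1}d\nu\le C/N$. A burst of length $b$ affects $g_t$ at only $T+b+1$ nodes. Therefore

$$\langle g^q\rangle\le C,\qquad\langle g^q\mathbf 1_{\rm peak}\rangle\le C/N.$$

(ii) *Links to lower peaks.* Split $X_t$ according to the side of $t$ on which the peak lies, and the annulus $A_\delta$, $\delta=2^{-j}v$, that contains its entry. Let $s_1<\dots<s_m$ be the peaks in one class. They are all visible from $t$, so no node between $s_1$ and $s_m$ is higher than all of them. The orbit therefore avoids $U_{\delta/2}$ between their entries, and $m\le Y_\delta(x_{s_1-1})$.

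The node $s_1$ determines $t$, because it has only one higher neighbor on each side. By stationarity, (5) and (6),

$$\langle m^q\rangle\le\int_{A_\delta}Y_\delta^q\,d\nu\le CN^{-1}2^{-j/2}.$$

Summing over the classes with Minkowski's inequality gives $\langle X^q\rangle\le C/N$. Lemma 3 now yields

$$\langle(k-\ell)^q\rangle\le C,\qquad\langle(k-\ell)^q\mathbf 1_{\rm peak}\rangle\le C/N.\tag{9}$$

(iii) *Laminar lengths.* Phases and bursts fill the time axis, so $\int(T\ell+b)\,d\nu=1$. Hence $\int\ell\,d\nu=1/T+O(1/N)$. By (3) and (5),

$$\int\min(\ell,N-\ell)\,d\nu\le\frac CN\sum_{s\le N}s^{-1/3}\le CN^{-1/3}.\tag{10}$$

Since $0\le N^{q-1}\ell-\ell^q\le qN^{q-1}\min(\ell,N-\ell)$, we obtain

$$\langle\ell^q\rangle=\int\ell^q\,d\nu=\frac{N^{q-1}}T+O(N^{q-4/3}).$$

By (9) and Minkowski's inequality, replacing $\ell$ by $k$ on the peaks changes this quantity by $O(N^{q-2})$. The other nodes contribute $O(1)$. This proves (7), and (8) follows from (2).

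Finally, (10) and the value of $\int\ell\,d\nu$ give $TN\nu(\ell>zN)\to1$ for $0<z<1$. Since $\ell\le N$, the last assertion follows from (9) with $q=2$ and Markov's inequality. ∎

Equation (9) proves the correspondence between peak degrees and laminar lengths that was assumed in [10]. The amplitudes in (7), however, contain no trace of the reinjection law. On the scale $N$, the tail of the degree distribution is a single atom at $k=N$, with one hub per full crossing. The variance therefore measures the *longest* laminar phase.

### B. Finite series

If the number of crossings is held fixed while $\epsilon\to0$, no parameter has to be excluded.

**Theorem 2.** *Fix $q>1$ and $s>0$. Draw $x_0$ uniformly from $[0,1]$ and build the graph of $x_1,\dots,x_M$, with $M=\lfloor sN\rfloor$. As $\epsilon\to0^+$ through all values, with probability tending to one,*

$$\Big|\frac1{MN^{q-1}}\sum_{t=1}^Mk_t^q-\frac1T\Big|\le\frac2s .$$

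*Proof.* At $\epsilon=0$, almost every orbit reaches $(p,c_1]$. Given $\eta>0$, there are therefore $n$ and $h>0$ such that, for all small $\epsilon$, every point outside a set of measure $\eta$ reaches $(p+h,c_1]$ within $n$ steps. The ensuing laminar phase has $N-O(1/h)$ cycles. By (4), the map from the initial point to the exit value pulls sets of small measure back to sets of uniformly small measure. The argument can thus be repeated any fixed number of times.

With probability arbitrarily close to one, the series then consists of phases of $N-O(1)$ cycles, separated by $O(1)$ nodes, with the last phase truncated. All $g_t$ and $X_t$ are $O(1)$. The count of records in Lemma 3 gives degree $N+O(1)$ to the peak of each long phase except the first, and degree $O(1)$ to every other node. The number of these hubs differs from $s/T$ by at most $1+o(1)$. ∎

## IV. Exceptional parameters

For stationary series, the law (8) cannot hold at all parameters, even as an order of magnitude.

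**Theorem 3.** *Let $T=3$. For every $\gamma\ge0$ there is a sequence $\epsilon\to0^+$ along which the attractor is a superstable cycle, all its laminar phases have length $N\asymp\epsilon^{-1/2}$, and its HV graph satisfies $\langle k^2\rangle\asymp\epsilon^{-\gamma}$.*

*Proof.* We use itineraries in the symbols $\mathsf L<\mathsf C<\mathsf R$, whose order is reversed after an odd number of $\mathsf R$'s. Every word ending in $\mathsf C$ that exceeds all its shifts is the itinerary of $c_1$ at a superstable parameter. The itinerary of $c_1$ is monotone in $\mu$ [12,15]. For odd $j_1,\dots,j_s$, consider

$$\mathsf R\,(\mathsf{LRR})^n\;\mathsf{LR}^{j_1}\cdots\mathsf{LR}^{j_s}\;\mathsf{LRC}.\tag{11}$$

Call a point a *summit* if its itinerary begins with $\mathsf{RL}$. Summits are higher than all other points. A summit has *type* $j$ if its itinerary begins with $\mathsf{RLR}^j\mathsf L$. In increasing height, the types present are $1,3,5,\dots$ and finally $2$. The last summit, $\mathsf{RLRC}$, lies between types $1$ and $3$.

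The $n$ summits of type $2$ decrease in time, because the prefix $\mathsf{RLR}$ preserves order. So (11) exceeds its shifts. It is smaller than $(\mathsf{RLR})^\infty$, the itinerary at $\mu_c$. No smaller $\mu$ has that itinerary, since it forces a 3-cycle. The parameter of (11) therefore tends to $\mu_c$ from below as $n\to\infty$.

At $\mu_c$, the only fixed point of $G$ in the closed interval with initial itinerary $\mathsf{RLR}$ is $p$. An orbit thus repeats this word only boundedly many times after falling below $a$. Hence $N=n+O(1)$ and $\epsilon\asymp n^{-2}$. Only summits of type $2$ can exceed $a$, so there is one laminar phase per period.

(i) *Case $\gamma\ge1/2$.* Take $s=1$ and $j_1\asymp n^{2\gamma}$, so that the period is $\Pi\asymp j_1$. The points with itineraries $\mathsf R^h\mathsf L\dots$, for $h=j_1,j_1-2,\dots,3$, are successive records after the summit of type $j_1$. That summit sees them all, so $\langle k^2\rangle\ge\kappa j_1$. Conversely, $k\le2\Pi$ and $\langle k\rangle\le4$ give $\langle k^2\rangle\le8\Pi$.

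(ii) *Case $0\le\gamma<1/2$.* Take $s=2^m-1$ and $j_i=2e_i+1$, where $2^{e_i}$ is the largest power of two dividing $i$. Between two equal types there is always a larger one. A summit of odd type $j$ therefore sees $O(j)$ summits, and the last summit sees $O(1)$.

The node $c_1$ has degree $n+O(m)$. The last summit of type $2$ has degree $O(m)$, and the others have bounded degree. Links involving other points are bounded by the adjacent gaps between summits, and $\sum_ij_i^3\le C2^m$. Summing over one period,

$$\langle k^2\rangle\asymp\frac{n^2+2^m}{n+2^m}.$$

The choice $2^m\asymp n^{2-2\gamma}$ completes the proof. ∎

## V. Summary

The degree of a peak node reproduces the length of the laminar phase that it opens, and almost all the time is spent in full crossings of the channel. These two facts give $\langle k^q\rangle\sim N^{q-1}/T$ for every $q>1$ and every tangent bifurcation of the logistic map. The scaling proposed in [10] becomes an asymptotic formula whose amplitude depends only on the local form (1).

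The formula holds for infinite series on a chaotic parameter set of positive lower density. It holds for all parameters when the limits are taken in the opposite order. On exceptional attractors the laminar length keeps its usual scaling, while the second moment of the degree takes any exponent. We have not determined whether the stationary law holds on a parameter set of full density.

## Appendix: proof of Proposition 2

We use parameter exclusion, following Jakobson and Benedicks–Carleson [16], with a distortion estimate of the kind used by Tsujii [17]. Skipping the channel and starting near preperiodic parameters are ideas from [4]. Step (iv) adapts the arguments of [18,19]. We give the details because the estimates must be uniform in $\epsilon$. Put

$$D_t=|(F^{t-1})'(c_1)|,\qquad\mathcal R=\{m\ge T:\ c_m\in V^+,\ c_{m-T}\notin V\}.$$

### (i) Pullbacks

Suppose an iterate $f$ of $F$ maps an interval diffeomorphically onto $U_{\theta\delta}$. Since the Schwarzian derivative is negative, $|f'\circ f^{-1}|^{1/2}$ is concave. This gives the two Koebe estimates [12]. On $U_{\sqrt\theta\delta}$, the function $\log|f'\circ f^{-1}|$ has Lipschitz constant $C/\delta$, and $|f'\circ f^{-1}|\ge\kappa\sup|f'|$.

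Consider a segment $x_0,\dots,x_n$ ending at an entry in $U_\delta$, with $\delta\le v$. Let $W_j$ be the component of $F^{-(n-j)}(U_{\theta\delta})$ containing $x_j$. The segment is *regular at scale $\delta$* if no $W_j$ with $j<n$ contains $c$.

In the regular case, the pullback of $U_\delta$ in $W_j$ has bounded distortion. For $j<n$, its distance from $c$ is at least $\kappa$ times its length. So $d$ varies on it by a bounded factor, and

$$d(x_j)\,|(F^{n-j})'(x_j)|\ge\kappa\delta.\tag{12}$$

Otherwise let $n-m$ be the last time before $n$ with $c\in W_{n-m}$, and call the segment *critical of order $m$*. Then $c_m\in U_{\theta\delta}$. By (P2) we have $m\ge T$, and by (P1) the interval $W_{n-T}$ misses $V$. Hence $m\in\mathcal R$.

The map $f_m=F^{m-1}$ sends $W_{n-m+1}\ni c_1$ diffeomorphically onto $U_{\theta\delta}$. By concavity, $|f_m'|\ge\kappa D_m$ between $c_1$ and any point of $f_m^{-1}(U_\delta)$. Also $D_{m+1}\le C\delta D_m$. For $E\subset U_\delta$ and $F(x)\in f_m^{-1}(U_\delta)$, we obtain

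$$|f_m^{-1}E|\le\frac{C\delta|E|}{D_{m+1}},\qquad d(x)^2\le\frac{C\delta}{D_m}\le\frac{C\delta^2}{D_{m+1}}.\tag{13}$$

If $0$ and $n$ are consecutive entries and $\delta=v$, only $W_0$ can contain $c$ before time $n$. Indeed, if $c\in W_j$ with $0<j<n$, then (P1) gives $x_j\in V$ and $\ell(x_j)=\ell(c)=N$. This is impossible, because $j$ is not an entry. Thus

$$F^{n-1}:W_1\to V^+\ \text{ is a diffeomorphism.}\tag{14}$$

### (ii) Growth along the critical orbit

Let $0=n_0<n_1<\dots$ be the entries of the orbit of $c$, with $n_{i+1}=\infty$ if there is no further entry. Let $e_i=n_i+T\ell(c_{n_i})$. At times other than entries, $d(c_t)\ge u$. With $t$ ranging over $(n_i,n_{i+1}]$, equation (2) and (P3) give

$$\sum_tD_t\le CD_{n_{i+1}},\qquad\sum_t\frac1{D_t}\le\frac{C\epsilon^{-3/2}}{D_{n_i+1}},\qquad D_t\ge\kappa\lambda^{t-e_i}D_{n_i+1}\ \ (t>e_i).\tag{15}$$

The first bound is used only when $n_{i+1}$ is finite. The last one covers every $t\in\mathcal R$ in this range.

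Take large numbers $L$ and $s_0$, on which the constants below do not depend, and set $\delta_i=(i+L)^{-6}$. We impose

$$\mathcal R\cap[0,TN+s_0]=\emptyset,\tag{16}$$

$$d(c_{n_j})\ge\delta_j.\tag{17}$$

By (15) and (16), $D_m\ge\Lambda:=\kappa\lambda^{s_0}$ for all $m\in\mathcal R$ with $m\le n_1$.

**Lemma 4.** *Let $L$ be large, and then $s_0$ large. Suppose that (16) holds, that $n_i<\infty$ with $i\ge1$, and that (17) holds for $1\le j<i$. Then $D_{n_i}\ge\delta_i^{-4}$. If (17) also holds for $j=i$, then $D_{n_i+1}\ge\delta_i^{-3}$.*

*Proof.* We argue by induction on $i$, and cut the orbit between $n_1$ and $n_i$ into blocks. Suppose a block starts at $x=c_{n_j}$. Write

$$d=d(x)\ge\delta_i,\qquad t_h=n_{j+h}-n_j,\qquad w_h=|(F^{t_h-1})'(F(x))|.$$

We measure expansion in the hyperbolic metric of $V^+$. Its density $2\theta v/(\theta^2v^2-d(\cdot)^2)$ is comparable to $1$ on $V$.

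*Free blocks.* If the segment from $x$ to its next entry is regular at scale $v$, it forms a block. Then $F^{t_1}$ maps a subinterval of $V$ diffeomorphically onto $V^+$. Maps with negative Schwarzian derivative expand hyperbolic metrics, and the metric of $V$ is at least $\theta$ times that of $V^+$. The block therefore expands by at least $\theta$.

*Bound blocks.* Otherwise the segment is critical of order $t_1$, by (14). Property (P1) gives $t_1\le n_1$, so (13) yields $d^2\le C/\Lambda$. Fix a small constant $\xi>0$, and end the block at the first $h$ with

$$d^2w_h>\xi\delta_h/h^2 .$$

Let $J$ be the interval between $c$ and $x$. Suppose that the block has not ended before $h$, and that $d^2w_h\le\xi$. We claim that $F^{t_h-1}$ has distortion at most $2$ on $F(J)$, and that $F^{t_h}(J)\subset V^+$.

Granting the claim for $h$, (P1) shows that $c$ and $x$ visit $V$ at the same times before $t_h$. Thus $t_h\in\mathcal R$ and $n_{h-1}<t_h\le n_h$. Since $h<i$, we have $d(c_{t_h})\ge\delta_h$. By (15), the induction hypothesis and the choice $\Lambda\ge\delta_1^{-3}$,

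$$w_h\ge D_{t_h}/2\ge\kappa\delta_h^{-3}.\tag{18}$$

The claim follows by induction on $h$. For $h'<h$, the interval $F^{t_{h'}}(J)$ has length at most $8\xi\delta_{h'}/h'^2$. One application of $F$ to it adds at most $C\xi/h'^2$ to the logarithmic distortion. Since $d^2w_h\le\xi$, the Koebe estimate places $F^{t_{h-1}+1}(J)$ inside the pullback of $U_{\sqrt\theta v}$ under the next branch (14). For each $h'\le h$, the branch ending at $t_{h'}$ adds at most $Cd^2w_{h'}$. The total is at most $C\xi\le\log2$, which proves the claim.

The derivative over a complete bound block is $2\mu dw_h$. If $d^2w_h>\xi$, it exceeds $\xi/d\ge\kappa\Lambda^{1/2}$. Otherwise (18) gives

$$(dw_h)^2\ge\kappa\delta_h^{-2}/h^2\ge\kappa L^{10}.$$

In both cases the block expands by at least $\theta$.

While a block has not ended, (18) gives $\delta_h^4\ge\kappa d^2\ge\kappa\delta_i^2$. Each block thus contains at most $C(i+L)^{1/2}$ entries. A final incomplete block has derivative at least $\kappa\delta_i$, again by (18). Altogether,

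$$D_{n_i}\ge\kappa\Lambda\,\delta_i\,\theta^{\kappa i/\sqrt{i+L}}.$$

For fixed $L$ and large $\Lambda$, this exceeds $\delta_i^{-4}$ for every $i$. The last assertion follows from $D_{n_i+1}=2\mu d(c_{n_i})D_{n_i}$. ∎

### (iii) Parameter exclusion

Differentiating the recursion for $c_n$ gives

$$\partial_\mu c_n=(F^{n-1})'(c_1)\,\tau_n,\qquad\tau_n=\sum_{t=1}^n\frac{c_t}{\mu\,(F^{t-1})'(c_1)}.$$

Put $Q=\epsilon^{-3/2}$. Grouping the first crossing into cycles,

$$\tau_{TN+1}=\frac14+\sum_{j<N}\frac{(\partial_\mu G)(G^jc_1)}{(G^{j+1})'(c_1)}\asymp Q.\tag{19}$$

Indeed, near $p$ the terms are positive and comparable to $1/\varphi(G^jc_1)$, by (1) and (2). The remaining terms add up to $O(1)$. We also have $D_{TN+1}\asymp1$.

The function $N(\epsilon)$ changes only by unit steps, at parameters where $G^N(c_1)=a$. Every large value of $N$ therefore occurs at such a parameter $\epsilon_N\asymp N^{-2}$. By (19), for small $\zeta>0$ the passage time equals $N$ throughout

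$$\Delta_N=[\epsilon_N,\ \epsilon_N+\zeta N^{-3}],$$

and $|G^N(c_1)-a|\le C\zeta$ there. By (P1), condition (16) holds on $\Delta_N$ once $\zeta$ is small enough in terms of $s_0$.

Let $B_i\subset\Delta_N$ be the set where (17) first fails at $j=i$. Fix $\epsilon\in B_i$, and put $n=n_i$ and $\delta=\delta_i^{1/2}$.

The segment $c_1,\dots,c_n$ is regular at scale $\delta$. Otherwise its order would be an entry $m=n_j$ with $j<i$ and $\delta_j\le\theta\delta$. Lemma 4 and (13) would then give $d(c_{n-m})\le C\delta^{5/2}<\delta_i$, an earlier failure of (17). Hence (12) and (15) yield

$$H:=\sum_{1\le t<n}\frac{D_t}{d(c_t)}\le\frac{CiD_n}{\delta}.\tag{20}$$

After the first crossing, the sum $\sum1/D_t$ up to time $n$ is at most $C+CQ\sum_j\delta_j^3$. For large $L$ and $N$, it follows that $\sum_{t\le n}1/D_t\le CQ$ and $\tau_n\asymp Q$.

Now vary the parameter by at most $\chi/(HQ)$, with $\chi$ a small constant. As long as the derivatives $(F^{t-1})'(c_1)$, $t\le n$, remain within a factor $2$ of their initial values, each $c_t$ moves by at most $C\chi D_t/H$. The relative changes of the factors $d(c_t)$, $t<n$, then add up to at most $C\chi$. So do those of the factors $\mu$, since $(n-1)^2\le CHQ$ by the Cauchy–Schwarz inequality.

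By continuity, all these derivatives change by a factor $1+O(\chi)$ over the whole range, and $\tau_n$ changes by $O(\chi Q)$. Thus $|\partial_\mu c_n|\asymp D_nQ$ throughout. By (20), an interval $\omega\ni\epsilon$ is mapped by $c_n$, with bounded distortion, onto $U_{\rho_i}$. Here $\rho_i=\kappa\delta_i^{1/2}/i$ is much larger than $\delta_i$.

By (P1), $n$ is the $i$-th entry for every parameter in $\omega$. For fixed $i$, the intervals $\omega$ are therefore equal or disjoint. None contains $\epsilon_N$, where the critical orbit never re-enters the gate. Each extends comparably far on both sides of $\epsilon$, so all of them lie within $C|\Delta_N|$ of $\Delta_N$. Consequently

$$|B_i|\le C\frac{\delta_i}{\rho_i}|\Delta_N|\le\frac{C|\Delta_N|}{(i+L)^2}.$$

For large $L$, at least half of each $\Delta_N$ survives all exclusions. Let $\Omega$ be the union of the surviving sets. The intervals $\Delta_N$ are disjoint, so

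$$|\Omega\cap(0,\epsilon)|\ge\sum_{N\ge C\epsilon^{-1/2}}\frac{\zeta}{2N^3}\ge\kappa\zeta\epsilon .$$

On $\Omega$, Lemma 4 and (15) give

$$\sum_{m\in\mathcal R}D_{m+1}^{-1/3}\le C\Lambda^{-1/3}+C\sum_i\delta_i\le\eta,\tag{21}$$

where $\eta$ can be made as small as we wish. They also give $\sum_tD_t^{-1/2}<\infty$ for each $\epsilon\in\Omega$. For a quadratic map, this summability implies the existence of an absolutely continuous invariant probability [18]. Lebesgue measure is then ergodic [20], so this probability is ergodic and describes almost every orbit.

### (iv) Distribution of entries

Let

$$S_n(E)=\sum_{t=0}^n\big|\{x_0:\ t\text{ is an entry and }x_t\in E\}\big|.$$

We prove that, for a uniform constant $K$,

$$S_n(E)\le K\,S_n(U_u)\,\delta^{1/2}|E|^{1/3}\qquad(E\subset U_\delta,\ \delta\le v).\tag{22}$$

Fix a large ratio $\Gamma$. We use induction on $n$ and, for fixed $n$, pass from scale $\Gamma\delta$ to scale $\delta$. Classify the segments counted by $S_n(E)$ as regular or critical at scale $\min(\Gamma\delta,v)$.

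*Regular segments.* Put $\delta'=\min(\Gamma\delta,u)$. Every visit to $U_{\delta'}$ is an entry, so bounded distortion bounds the regular contribution by $C|E|S_n(U_{\delta'})/\delta'$. If $\Gamma\delta\ge u$, this is at most half the right side of (22) for large $K$. Otherwise (22) at scale $\Gamma\delta$, together with $|E|\le2\delta$, bounds it by $C\Gamma^{-1/6}$ times the right side. We fix $\Gamma$ so that this factor is at most $1/2$.

*Critical segments.* A segment of order $m$ passes through $E_m=F^{-1}(f_m^{-1}E)$, exactly $m$ steps before its end. For small $\eta$, (13) and (21) give $E_m\subset U_{\min(\delta,u)}$, so this passage is an entry. For $s=2^{-j}\delta$, (13) also gives

$$|E_m\cap A_s|\le\frac{C\Gamma\delta|E|}{sD_{m+1}}.$$

Applying (22) for $n-1$ on each annulus, and summing the resulting series $\sum_ss^{1/6}$, we find

$$S_{n-1}(E_m)\le C\Gamma^{1/3}D_{m+1}^{-1/3}\,K\,S_n(U_u)\,\delta^{1/2}|E|^{1/3}.$$

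By (21), the sum over $m$ is at most the other half of (22) when $\eta$ is small. For $n=0$ there are no critical segments, so the induction is complete.

Divide (22) by $n$ and let $n\to\infty$. We have $S_n(E)/n\to\nu(E)$. Also $\nu(U_u)\le1/(T(N-1))$, since each entry in $U_u$ opens at least $N-1$ cycles. This proves (5).

### (v) Repeated entries in an annulus

Fix $z\in A_\delta$. Consider all segments $y_0,\dots,y_n=z$, with $n\ge1$, that start in $A_\delta$, end at an entry and avoid $U_{\delta/2}$. By (13) and (21), they are regular at scale $\delta$.

By (i), the pullbacks of $U_\delta$ at times $j<n$ avoid some $U_{\kappa\delta}$, and the pullback at time $0$ lies in $U_{C\delta}$. The pullback of $U_{\kappa\delta}$ at time $0$ therefore consists of points that first visit $U_{\kappa\delta}$ at time $n$. These intervals are disjoint for distinct segments, and their lengths are comparable to $\delta/|(F^n)'(y_0)|$. Summing over the segments,

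$$\sum\frac1{|(F^n)'(y_0)|}\le C_0\tag{23}$$

for a uniform constant $C_0$.

We finish with Khas'minskii's moment argument [21]. The number $\binom{Y_\delta-1}{m}$ counts the choices of $m$ later entries. Splitting according to the first chosen entry and changing variables with (23),

$$\int_{A_\delta}\binom{Y_\delta-1}{m}dx\le C_0\int_{A_\delta}\binom{Y_\delta-1}{m-1}dx\le C_0^m|A_\delta|.$$

Multiplying by $(2C_0)^{-m}$ and summing over $m$ gives

$$\int_{A_\delta}\Big(1+\frac1{2C_0}\Big)^{Y_\delta-1}dx\le2|A_\delta|,$$

which implies (6). ∎
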